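\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\crit}{crit}
\newcommand{\M}{\bm{M}}
\newcommand{\N}{\bm{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fib}[1]{MPH_K^{-1}(#1)}

\title{The optimal bound on the dimension of the fiber of\\ multiparameter persistent homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harrington, Tillmann and Torras-P\'erez bounded the dimension of the fiber of $n$-parameter persistent homology on a simplicial complex $K$ by $\frac n2(|K|-\cL(\M))$, where $\cL(\M)$ depends on the Betti tables of the tuple of modules $\M$. We give an exact formula for this dimension. We deduce that $\cL(\M)$ can be replaced by the least number $m(\M)$ of cells of a filtered CW complex realising $\M$, and that the result is the best semicontinuous bound, for every $n$ and over every field. We also prove their conjecture comparing $\cL(\M)$ with the minimal grid. For simply connected tuples over $\Q$ we compute $m(\M)$ algebraically; it is a function of the Betti tables exactly when $n\le2$. Finally, we find the exact optimal bound for each barcode when $n=1$, and show that for $n\geq2$ no bound in terms of $|K|$ and the Betti tables is attained for all $\M$ over $\Q$.
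\end{abstract}

\tableofcontents

\section*{Introduction}

Persistent homology replaces a filtered space by an algebraic summary, and different filtrations often have the same summary. On a fixed finite simplicial complex $K$, the filters with a given summary form a polyhedral complex, whose dimension counts the independent ways in which the data can vary without being detected. This was shown by Leygonie and Tillmann for one parameter \cite{LT}, and by Harrington, Tillmann and Torras-P\'erez for any number $n$ of parameters \cite{HTT}.

Let $MPH_K$ send a filter $f\colon K\to[0,1]^n$ to the tuple $\M=(M^0,M^1,\dots)$ of its persistent homology modules, and let $G=G_1\times\dots\times G_n$ be the minimal grid of $\M$. Two bounds are proved in \cite{HTT}:
\begin{equation}\label{eq:old}
\dim\fib{\M}\le\frac n2\bigl(|K|-\cL(\M)\bigr)
\qquad\text{and}\qquad
\dim\fib{\M}\le n|K|-\sum_{j=1}^n|G_j|.
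\end{equation}
Here $|K|$ is the number of simplices, and $\cL(\M)$ is computed from the Betti tables. That paper leaves open whether the first bound is sharp for all module strata. It also conjectures that $|G_j|\le\cL(\M)$, which would make the second bound redundant. In this paper we find the optimal semicontinuous bound and settle both questions.

\vspace{6pt}
\noindent{\bf Content and results.}
We first write the fiber as a union of products of marked order polytopes, which gives an exact formula for its dimension (Theorem~\ref{thm:formula}). The formula leads to discrete Morse theory. Let $m_K(\M)$ be the least number of critical simplices of a discrete gradient that is compatible with some filter in the fiber. For every $K$, $n$ and $\M$, and over every field, we prove (Theorem~\ref{thm:fixedK})
\[
\dim\fib{\M}\ \le\ \frac n2\bigl(|K|-m_K(\M)\bigr)\ =\ \limsup_{\N\to\M}\,\dim\fib{\N}.
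\]
The minimum $m(\M)$ of $m_K(\M)$ over all $K$ is the least number of cells of an $n$-filtered CW complex with persistent homology $\M$. Our main result (Theorem~\ref{thm:main}) is that
\begin{equation}\label{eq:new}
\dim\fib{\M}\le\frac n2\bigl(|K|-m(\M)\bigr),
\end{equation}
and that $m$ is the largest lower semicontinuous function of $\M$ for which this holds. Semicontinuity means that a bound obtained for $\M$ remains valid after a small perturbation of $\M$.

To compare \eqref{eq:new} with \eqref{eq:old}, let $c(\M)$ be the least rank of a free chain complex with homology $\M$. We show (Theorem~\ref{thm:chain})
\[
m(\M)\ \ge\ c(\M)\ \ge\ \cL(\M)\ \ge\ \max_j|G_j|,
\]
where the last inequality is the conjecture of \cite{HTT}. Over $\Q$, we prove that $m(\M)=c(\M)$ whenever $M^0$ is free of rank one and $M^1=0$ (Theorem~\ref{thm:rational}). For two parameters $c$ has a closed form in the Betti tables $\xi^q_p$, and every $\M$, over every field, satisfies
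\[
\dim\fib{\M}\le|K|-\sum_{u,\,q}\Bigl(\xi_1^{q-1}(u)+\bigl|\xi_0^q(u)-\xi_2^{q-1}(u)\bigr|\Bigr).
\]
For $n\ge3$, the Betti tables determine neither $c$ nor $m$ (Example~\ref{ex:three}).

We then drop semicontinuity and ask for a bound that is attained, on a suitable complex, for each individual $\M$. For $n=1$ we find it (Theorem~\ref{thm:one}). For $n\ge2$ and rational coefficients, we show that no function of $|K|$ and the Betti tables can be such a bound (Theorem~\ref{thm:nosharp}). In particular, the first bound in \eqref{eq:old} is not sharp for all strata, even if $K$ may be chosen freely.

The last section gives a family of bifiltrations for which \eqref{eq:new} is an equality. Their fibers have dimension about $2\sqrt{|K|}$, whereas the best bound in \eqref{eq:old} is $|K|-O(\sqrt{|K|})$.

\vspace{6pt}
\noindent{\bf Related work and outlook.}
A link between fibers and collapses was observed by Leygonie and Henselman-Petrusek \cite{LH}, who showed that $K$ is collapsible exactly when certain one-parameter fibers are non-empty. The homology of one-parameter fibers is studied in \cite{LH,PGPR}. Gradients \cite{Forman} compatible with a multifiltration are compared with Betti tables in \cite{LS,GL}, and the inequality $c\ge\cL$ is the Morse inequality of Guidolin and Landi \cite{GL}, summed over all grades.

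Several of our tools are known. Marked order polytopes come from \cite{ABS}; see \cite{Pegel} for their dimension and faces. Twisted resolutions go back to Wall \cite{Wall}, and appear in a form close to ours in \cite{BE,BV}. Realisation of a module in a single degree is due to Carlsson and Zomorodian \cite{CZ}. To control all degrees and the number of cells, we use Quillen's Lie models \cite{Quillen}, which Avramidi used for a related equivariant problem \cite{Avramidi}. The invariant in Theorem~\ref{thm:nosharp} is modelled on the local systems of link Floer homology \cite{Popovic}.

Two problems remain open. We have no algebraic formula for $m$ in positive characteristic, or for general $M^0$ and $M^1$. For $n\ge2$ we also have no closed form for the best bound without semicontinuity.

\section{Filters, grids and Betti tables}

In this section we fix notation and state the facts that we need from \cite{HTT}. Throughout, $\Bbbk$ is a field, $I=[0,1]$, and $\mathbb R^n$ has the product order and the standard basis $e_1,\dots,e_n$. Simplicial complexes are finite and non-empty.

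\subsection{The \texorpdfstring{$MPH$}{MPH} map and minimal grids}

A \emph{filter} on $K$ is a map $f=(f_1,\dots,f_n)\colon K\to I^n$ that is order-preserving for the face order. Its sublevel complexes are $K(f)_t=\{\sigma\mid f(\sigma)\le t\}$. We write $MPH_K(f)$ for the tuple of modules $M^q\colon t\mapsto H_q(K(f)_t;\Bbbk)$, $q\ge0$, taken up to isomorphism. The image of $MPH_K$ is $\mathbb M_n^K$, and a tuple is \emph{realisable} if it lies in $\mathbb M_n^K$ for some $K$. Tuples carry the maximum over all degrees of the interleaving distance. This is an extended metric, and $MPH_K$ is $1$-Lipschitz for the sup-norm \cite[Theorems 5.3 and 6.1]{Lesnick}.

A finite product set $\Gamma\subset\mathbb R^n$ is a \emph{grid for $\M$} if $\M_t=0$ for $t\not\ge\min\Gamma$, and $\M_{\lfloor t\rfloor}\to\M_t$ is an isomorphism for all other $t$. Here $\lfloor t\rfloor$ is the largest point of $\Gamma$ below $t$. There is a unique minimal grid $G=G_1\times\dots\times G_n$. For small $\epsilon>0$ it has the following properties \cite[Section 1.2]{HTT}.
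\begin{enumerate}[label=(G\arabic*)]
\item If $t_j\notin G_j$, then $\M_{t-\epsilon e_j}\to\M_t$ is an isomorphism.
\item If $x\in G_j$, then $\M_{u-\epsilon e_j}\to\M_u$ fails to be an isomorphism for some $u\in G$ with $u_j=x$.
\end{enumerate}
By \cite[Theorem 5.3]{HTT}, the fiber is the support of a finite polyhedral complex, and
\begin{equation}\label{eq:odim}
\dim\fib{\M}=\max_{f\in\fib{\M}}\ \sum_{j=1}^n\bigl|(\im f_j\cap(0,1))\setminus G_j\bigr|.
\end{equation}

\subsection{Free complexes and Betti tables}

Let $F_u$ be the free module with one generator at grade $u$. A \emph{free complex} $C$ is a bounded chain complex of finite direct sums of such modules, and its \emph{rank} is the total number of summands. The chain complexes of the $K(f)_t$ form a free complex with basis $K$.

The basis elements of grade exactly $u$ span a complex of vector spaces $\bar C(u)$, a quotient of $C_u$. We call $C$ \emph{minimal} if all $\bar C(u)$ have zero differential. By Gaussian elimination, $C$ is the direct sum of a contractible complex and a minimal one. This \emph{minimal summand} has $\dim H_q(\bar C(u))$ basis elements of degree $q$ and grade $u$.

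Let $P^q_\bullet$ be the minimal free resolution of $M^q$; it has length at most $n$. The \emph{Betti number} $\xi^q_p(u)$ is the multiplicity of $F_u$ in $P^q_p$, and is zero for $q<0$ by convention. It vanishes for $u\notin G$. For $u\in G$ it is the dimension of the $p$-th homology of the Koszul complex, whose $p$-th term is
\begin{equation}\label{eq:koszul}
\bigoplus_{\alpha\subseteq\{1,\dots,n\},\ |\alpha|=p}M^q_{u-\epsilon e_\alpha},\qquad e_\alpha=\sum_{j\in\alpha}e_j;
\end{equation}
see \cite[Section 1.4]{HTT}. The number $\cL(\M)$ in \eqref{eq:old} is defined by
\[
b_q(u)=\max\Bigl\{0,\ \xi_0^q(u)+\xi_1^{q-1}(u)-\sum_{p\ge2}\xi_p^{q+1-p}(u)\Bigr\},
\qquad
\cL(\M)=\sum_{u\in G}\sum_{q\ge0}b_q(u).
\]
In \cite{HTT} the sum stops at $q=\dim K$, and the later terms are shown to vanish.

\section{A formula for the dimension of the fiber}

In this section we cover the fiber by convex polytopes whose dimensions can be read off from a poset. The idea is that an acyclic piece of $K$ can move through the filtration without affecting persistent homology.

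\subsection{Marked partitions}

\begin{defn}[block partition]
Let $\Pi$ be a partition of $K$ into non-empty \emph{blocks}. Let $\preceq$ be the transitive closure of the relation `$B$ contains a face of a simplex of $B'$'. We call $\Pi$ a \emph{block partition} if $\preceq$ is a partial order. Each block is then a difference of two subcomplexes, so it has a relative chain complex. The block is \emph{acyclic} if this complex is exact, and \emph{critical} otherwise.
\end{defn}

\begin{defn}[marked partition]
A \emph{marking} of $\Pi$ is an order-preserving map $\lambda$ from the critical blocks to $I^n$. Let $\mathcal P(\Pi,\lambda)$ be the set of filters that are constant on blocks and equal to $\lambda$ on critical blocks. Let $K(\Pi,\lambda)_t$ be the subcomplex formed by the blocks $B$ such that $B\preceq A$ for some critical block $A$ with $\lambda(A)\le t$. With $A$ ranging over the critical blocks, put
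\[
\lambda_j^-(B)=\max\bigl(\{0\}\cup\{\lambda_j(A)\mid A\preceq B\}\bigr),\qquad
\lambda_j^+(B)=\min\bigl(\{1\}\cup\{\lambda_j(A)\mid B\preceq A\}\bigr),
\]
and let $d(\Pi,\lambda)$ be the number of pairs $(B,j)$ with $\lambda_j^-(B)<\lambda_j^+(B)$.
\end{defn}

The set $\mathcal P(\Pi,\lambda)$ is a product of $n$ marked order polytopes. Only acyclic blocks contribute to $d(\Pi,\lambda)$.

\begin{lem}\label{lem:polytope}
The set $\mathcal P(\Pi,\lambda)$ is a non-empty polytope of dimension $d(\Pi,\lambda)$. The map $MPH_K$ is constant on it, with value the persistent homology of $K(\Pi,\lambda)$. In particular, any grid containing the image of $\lambda$ is a grid for this tuple.
\end{lem}

\begin{proof}
The elements of $\mathcal P(\Pi,\lambda)$ are the order-preserving maps $g\colon\Pi\to I^n$ extending $\lambda$. They form a polytope and satisfy $\lambda^-\le g\le\lambda^+$, so the dimension is at most $d(\Pi,\lambda)$. Conversely, $\lambda^-$ and $\lambda^+$ are order-preserving extensions of $\lambda$ with $\lambda^-\le\lambda^+$. Hence, for each order-preserving $s\colon\Pi\to I^n$, the formula
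\[
g_j(B)=(1-s_j(B))\,\lambda_j^-(B)+s_j(B)\,\lambda_j^+(B)
\]
defines an element of $\mathcal P(\Pi,\lambda)$. The set of such $s$ has non-empty interior, and the affine map $s\mapsto g$ has rank $d(\Pi,\lambda)$. This gives the dimension.

For $g\in\mathcal P(\Pi,\lambda)$ we have $K(\Pi,\lambda)_t\subseteq K(g)_t$, and the difference is a union of acyclic blocks. Adding these one at a time, in an order refining $\preceq$, passes through subcomplexes and never changes homology. So the inclusions induce isomorphisms, natural in $t$. Finally, $K(\Pi,\lambda)_t$ depends only on which values of $\lambda$ lie below $t$, and is empty if none do.
\end{proof}

\subsection{Covering the fiber}

The non-empty level sets $f^{-1}(u)$ of a filter $f$ form a block partition $\Pi_f$, which is marked by the values of $f$.

\begin{lem}\label{lem:levels}
Let $G$ be the minimal grid of $MPH_K(f)$. If $u\notin G$, then $f^{-1}(u)$ is acyclic.
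\end{lem}

\begin{proof}
Fix $j$ and $x\notin G_j$. We argue by induction over the values $u$ of $f$ with $u_j=x$. By (G1), the set $K(f)_u\setminus K(f)_{u-\epsilon e_j}$ has an exact chain complex. It is the union of the level sets $f^{-1}(v)$ with $v\le u$ and $v_j=x$. Those with $v\neq u$ span a subcomplex of this chain complex, which is exact by induction. The quotient is the chain complex of $f^{-1}(u)$, so it is exact too.
\end{proof}

\begin{thm}[dimension formula]\label{thm:formula}
Let $\M\in\mathbb M_n^K$ have minimal grid $G$. Let $\mathcal R$ be the finite set of marked partitions $(\Pi,\lambda)$ such that $\lambda$ takes values in $G$ and $K(\Pi,\lambda)$ has persistent homology $\M$. Then
\[
\fib{\M}=\bigcup_{(\Pi,\lambda)\in\mathcal R}\mathcal P(\Pi,\lambda)
\qquad\text{and}\qquad
\dim\fib{\M}=\max_{(\Pi,\lambda)\in\mathcal R}d(\Pi,\lambda).
\]
Both statements remain true if only the marked partitions $\Pi_f$ with $f\in\fib{\M}$ are used.
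\end{thm}

\begin{proof}
Each of these polytopes lies in the fiber by Lemma~\ref{lem:polytope}. A filter $f$ in the fiber lies in the polytope of $\Pi_f$, and this marked partition belongs to $\mathcal R$ by Lemmas~\ref{lem:polytope} and~\ref{lem:levels}. The dimension of a finite union of polytopes is the largest of their dimensions.
\end{proof}

\section{The optimal bound}

In this section we turn Theorem~\ref{thm:formula} into a bound and prove that it is optimal. We do this first for a fixed complex, and then uniformly in the complex.

\subsection{The bound for a fixed complex}

\begin{defn}[gradient]
A \emph{gradient} on $K$ is a block partition $V$ in which every block is a single simplex or a \emph{pair} $\{\sigma,\tau\}$, with $\sigma$ a face of $\tau$ of codimension one. Pairs are acyclic and single simplices are critical; we write $\crit V$ for the number of the latter. A filter is \emph{compatible} with $V$ if it is constant on each pair. For $\M\in\mathbb M_n^K$, let $m_K(\M)$ be the minimum of $\crit V$ over all gradients $V$ compatible with some filter in $\fib{\M}$.
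\end{defn}

These gradients are the acyclic matchings of discrete Morse theory.

\begin{thm}\label{thm:fixedK}
Let $\M\in\mathbb M_n^K$ and $D=\frac n2(|K|-m_K(\M))$. Then:
\begin{enumerate}[label=(\alph*)]
\item $\dim\fib{\M}\le D$;
\item $\dim\fib{\N}\le D$ for all $\N\in\mathbb M_n^K$ close enough to $\M$;
\item every neighbourhood of $\M$ in $\mathbb M_n^K$ contains a tuple $\N$ with $\dim\fib{\N}=D$.
\end{enumerate}
\end{thm}

\begin{proof}
For (a), choose $(\Pi,\lambda)\in\mathcal R$ with $d(\Pi,\lambda)=\dim\fib{\M}$. If $\Pi$ has $a$ acyclic blocks, then $d(\Pi,\lambda)\le na$. The chain complex of an acyclic block has non-zero differential, so the block contains a pair. Choose one pair in each acyclic block, and let $V$ consist of these $a$ pairs and the remaining single simplices.

We claim that $V$ is a gradient. A cycle in its order relation would lie within one block of $\Pi$, and would have to pass through the chosen pair $\{\sigma,\tau\}$ of that block. It would then give a simplex strictly between $\sigma$ and $\tau$, which is impossible. Every filter in $\mathcal P(\Pi,\lambda)$ is compatible with $V$. Hence $m_K(\M)\le|K|-2a$, and (a) follows.

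For each $r$, the filters compatible with a gradient having at most $r$ critical simplices form a compact set. Its image under $MPH_K$ is the set where $m_K\le r$, which is therefore closed. So $m_K(\N)\ge m_K(\M)$ for $\N$ near $\M$, and (b) follows from (a).

For (c), let $f\in\fib{\M}$ be compatible with a gradient $V$ such that $\crit V=m_K(\M)$. Choose $g\colon V\to(0,1)^n$ strictly order-preserving in each coordinate. For $0<s\le1$, the filter $f^s=(1-s)f+sg$ has the same two properties: it takes values in $(0,1)^n$ and is strictly order-preserving on $V$ in each coordinate. If $\lambda$ is the marking that it induces, then $\lambda^-_j(B)<f^s_j(B)<\lambda^+_j(B)$ for every pair $B$ and every $j$. Thus $d(V,\lambda)=D$, and by Lemma~\ref{lem:polytope} the fiber through $f^s$ has dimension at least $D$. As $s\to0$ we have $MPH_K(f^s)\to\M$, so equality holds for small $s$ by (b).
\end{proof}

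\begin{cor}
The largest dimension of a fiber of $MPH_K$ is $n$ times the largest number of pairs in a gradient on $K$.
\end{cor}

\begin{proof}
The upper bound is part (a). A constant filter is compatible with every gradient, so part (c) applied to its image shows that the bound is attained.
\end{proof}

\subsection{The Morse number of a tuple}

\begin{defn}[Morse number]
The \emph{Morse number} $m(\M)$ of a realisable tuple is the minimum of $m_K(\M)$ over all $K$ with $\M\in\mathbb M_n^K$.
\end{defn}

We first describe $m(\M)$ without reference to gradients. An \emph{$n$-filtered CW complex} is a non-empty finite CW complex $X$ with a grade in $I^n$ for each cell, such that the cells of grade at most $t$ form a subcomplex $X_t$ for each $t$. The next lemma combines a simplicial mapping cylinder with Chari's passage from shellings to gradients \cite{Chari}.

\begin{lem}[attaching a cell]\label{lem:attach}
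Let $V$ be a gradient on $K$, let $L\subseteq K$ be a subcomplex, and let $\alpha\colon S^{q-1}\to L$ be continuous, with $q\ge0$. Then there are a complex $K'=K\cup L'$ with $K\cap L'=L$ and a gradient $V'\supseteq V$ on $K'$ such that:
\begin{enumerate}[label=(\roman*)]
\item $V'$ has exactly one new critical simplex, and it is maximal in $K'$;
\item $L'$ is homotopy equivalent to $L\cup_\alpha D^q$ relative to $L$.
\end{enumerate}
\end{lem}

\begin{proof}
For $q=0$, add an isolated vertex. For $q\ge1$, choose a simplicial approximation $a\colon\Sigma\to L$ of $\alpha$, where $\Sigma$ is an iterated barycentric subdivision of $\partial\Delta^q$ on new vertices. Let $Z$ consist of the non-empty sets $\rho\sqcup\tau$ with $\rho\in\Sigma\cup\{\varnothing\}$, $\tau\in L\cup\{\varnothing\}$ and $a(\rho)\cup\tau\in L$. This is a complex containing $\Sigma$ and $L$. Put $L'=Z\cup(v*\Sigma)$ for a new vertex $v$.

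For each $\rho\in\Sigma$ choose a vertex $w_\rho\in a(\rho)$, and pair $\rho\sqcup\tau$ with $\rho\sqcup(\tau\cup\{w_\rho\})$ whenever $w_\rho\notin\tau$. These pairs partition $Z\setminus L$. The face relation between distinct pairs strictly increases $(|\rho|,|\tau\setminus\{w_\rho\}|)$ in the lexicographic order. So the pairs create no cycle, and $Z$ collapses to $L$. Since $\rho\sqcup a(\rho)$ is a simplex of $Z$, the inclusion $\Sigma\to Z$ is homotopic to $a$. This proves (ii).

The sphere $\Sigma$ is shellable, because barycentric subdivision preserves shellability \cite{Bjorner}. A shelling $T_1,T_2,\dots$ partitions $\Sigma\cup\{\varnothing\}$ into intervals $[R_i,T_i]$, such that the first $i$ intervals are together closed under taking faces. As $\Sigma$ is a sphere, $R_i=T_i$ for exactly one $i$. For each other $i$ choose $w_i\in T_i\setminus R_i$, and pair $v*\rho$ with $v*(\rho\cup\{w_i\})$ for all $\rho\in[R_i,T_i]$ with $w_i\notin\rho$. Ordering by $(i,|\rho\setminus\{w_i\}|)$ shows again that there is no cycle. One maximal simplex $v*T_i$ is left unpaired. Since $K\subseteq K\cup Z\subseteq K'$ are subcomplexes, the three families of blocks together form a gradient.
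\end{proof}

\begin{prop}\label{prop:CW}
A tuple $\M$ is realisable if and only if it is the persistent homology of an $n$-filtered CW complex. In that case $m(\M)$ is the least number of cells of such a complex.
\end{prop}

\begin{proof}
In both directions we build, step by step, a map $\varphi\colon X\to K$ that restricts to a homotopy equivalence $X_t\to K(f)_t$ for every $t$.

Given $f$ and a compatible gradient $V$, add the blocks of $V$ in an order refining $\preceq$. A pair is an elementary expansion of each sublevel complex that contains it, and we leave $X$ unchanged. For a critical $q$-simplex $\sigma$ of grade $u$, choose a cellular map $\alpha\colon S^{q-1}\to X_u$ such that $\varphi\alpha$ is homotopic to the inclusion of $\partial\sigma$ within the part of $K(f)_u$ built so far. Attach a cell of grade $u$ along $\alpha$, and extend $\varphi$ by the homotopy followed by $\sigma$. The gluing lemma for homotopy equivalences preserves the required property. At the end $X$ has $\crit V$ cells.

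Given $X$, add its cells in order of dimension. For a cell of grade $u$ with attaching map $\alpha$, apply Lemma~\ref{lem:attach} to $L=K(f)_u$ and $\varphi\alpha$, and give all new simplices the value $u$. By (ii) and the gluing lemma, $\varphi$ extends with the required property. The final gradient is compatible with $f$ and has one critical simplex for each cell.
\end{proof}

\begin{thm}[optimal bound]\label{thm:main}
For every $K$ and every $\M\in\mathbb M_n^K$,
\[
\dim\fib{\M}\le\frac n2\bigl(|K|-m(\M)\bigr).
\]
The function $m$ is lower semicontinuous on the space of realisable tuples. If $\Lambda$ is any lower semicontinuous function on this space such that $\dim\fib{\M}\le\frac n2(|K|-\Lambda(\M))$ for all $K$ and $\M$, then $\Lambda\le m$.
\end{thm}

\begin{proof}
The bound follows from Theorem~\ref{thm:fixedK}(a). Given $\Lambda$ and $\M$, choose $K$ with $m_K(\M)=m(\M)$. By Theorem~\ref{thm:fixedK}(c) there are tuples $\N_i\to\M$ whose fibers in $K$ have dimension $\frac n2(|K|-m(\M))$. Then $\Lambda(\N_i)\le m(\M)$, and so $\Lambda(\M)\le m(\M)$.

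For semicontinuity, it suffices to show that $m(\M)\le r$ whenever $\N_i\to\M$ and $m(\N_i)=r$ for all $i$. Let $f^i$ be a filter on a complex $K_i$ that realises $\N_i$ and is compatible with a gradient $V_i$ with $r$ critical simplices. Let $\gamma_i\in(I^n)^r$ list the values of $f^i$ on these simplices. After passing to a subsequence, $\gamma_i$ converges to some $\gamma$. We may also assume that, for each $j$, the equalities and inequalities among $0$, $1$ and the $j$-th coordinates of the entries of $\gamma_i$ do not depend on $i$.

Piecewise linear interpolation now gives a product $\psi_i\colon I^n\to I^n$ of non-decreasing maps that sends $\gamma_i$ to $\gamma$ and moves points by at most $\|\gamma_i-\gamma\|_\infty$. The filter $\psi_i\circ f^i$ is compatible with $V_i$, and its persistent homology $\N'_i$ converges to $\M$ by stability. Let $\Gamma$ be a grid for $\M$ that contains the entries of $\gamma$. By Lemma~\ref{lem:polytope}, $\Gamma$ is a grid for every $\N_i'$. If $2\epsilon$ is smaller than all gaps in the coordinate sets of $\Gamma$, an $\epsilon$-interleaving between two modules with grid $\Gamma$ induces mutually inverse maps between their restrictions to $\Gamma$. Hence $\N_i'\cong\M$ for large $i$, and $m(\M)\le r$.
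\end{proof}

\section{Morse numbers and Betti tables}

In this section we study the algebraic counterpart of $m$. We use it to compare Theorem~\ref{thm:main} with \eqref{eq:old}, and then to compute $m$ for simply connected tuples over $\Q$.

\subsection{Twisted resolutions}

Let $\M$ be a tuple of finitely presented modules, almost all zero.

\begin{defn}
The \emph{algebraic Morse number} $c(\M)$ is the least rank of a free complex $C$ with $H_q(C)\cong M^q$ for all $q$, where $M^q=0$ for $q<0$.
\end{defn}

Let $P=\bigoplus_{p,q}P^q_p$, with $P^q_p$ in degree $p+q$, and let $d$ be the sum of the differentials of the resolutions. A \emph{twisting} is a morphism $\theta\colon P\to P$ such that
\[
\theta(P^q_p)\subseteq\bigoplus_{s\ge1}P^{q+s}_{p-s-1}\qquad\text{and}\qquad(d+\theta)^2=0.
\]
Let $\bar\theta$ be the matrix obtained from $\theta$ by keeping only the entries between basis elements of equal grade. The first assertion below is standard \cite{Wall,BE,BV}; we include the short proof.

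\begin{prop}\label{prop:twist}
The complexes $(P,d+\theta)$ are, up to homotopy equivalence, exactly the free complexes with homology $\M$. Consequently
\[
c(\M)=\sum_{p,q,u}\xi^q_p(u)-2\max_\theta\rank\bar\theta.
\]
\end{prop}

\begin{proof}
The sums $P^{\ge q}=\bigoplus_{q'\ge q}P^{q'}$ are subcomplexes of $(P,d+\theta)$, and $P^{\ge q}/P^{\ge q+1}$ has homology $M^q$, concentrated in degree $q$. By descending induction $P^{\ge q+1}$ has no homology in degrees at most $q$, so the connecting maps vanish. Hence $(P,d+\theta)$ has homology $\M$.

Conversely, let $C$ have homology $\M$. Suppose that its truncation $\tau_{\ge q+1}C$ is quasi-isomorphic to $P^{\ge q+1}$ with a twisted differential. In the derived category, $\tau_{\ge q}C$ is the cone of a morphism $M^q[q-1]\to\tau_{\ge q+1}C$. As $P^q$ is a projective resolution, this morphism is represented by a chain map $P^q[q-1]\to P^{\ge q+1}$. Its cone is $P^{\ge q}$ with a twisted differential. By descending induction, $C$ is quasi-isomorphic to some $(P,d+\theta)$. Both are free complexes, so they are homotopy equivalent.

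Finally, $d$ is minimal, so the minimal summand of $(P,d+\theta)$ has rank $\rank P-2\rank\bar\theta$.
\end{proof}

\begin{cor}\label{cor:two}
For $n=1$ we have $c(\M)=\sum_{p,q,u}\xi^q_p(u)$. For $n=2$,
\[
c(\M)=\sum_{u}\sum_{q\ge0}\Bigl(\xi_1^{q-1}(u)+\bigl|\xi_0^q(u)-\xi_2^{q-1}(u)\bigr|\Bigr).
\]
\end{cor}

\begin{proof}
For $n=1$ the only twisting is zero. For $n=2$ a twisting consists of maps $P^{q-1}_2\to P^q_0$. Any such maps satisfy $(d+\theta)^2=0$, since $\theta$ vanishes on the terms with $p\le1$ and $d$ vanishes on those with $p=0$. The largest rank of $\bar\theta$ is therefore $\sum_{u,q}\min\{\xi^{q-1}_2(u),\xi^q_0(u)\}$.
\end{proof}

\subsection{Comparison with the earlier bounds}

\begin{thm}\label{thm:chain}
Every realisable tuple $\M$ with minimal grid $G$ satisfies
\[
m(\M)\ge c(\M)\ge\cL(\M)\ge|G_j|\qquad\text{for }j=1,\dots,n.
\]
\end{thm}

\begin{proof}
Let $f$ realise $\M$ and be compatible with a gradient $V$. Each level set of $f$ is a union of blocks of $V$, so its total homology has dimension at most its number of critical simplices. Hence the minimal summand of the chain complex of $K(f)$ has rank at most $\crit V$. This gives $m(\M)\ge c(\M)$.

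Next, let $\theta$ be a twisting. It vanishes on the terms with $p\le1$. So in degree $q$ and grade $u$, the kernel of $\bar\theta$ has dimension at least $\xi^q_0(u)+\xi^{q-1}_1(u)$, and its image has dimension at most $\sum_{p\ge2}\xi_p^{q+1-p}(u)$. The homology of $\bar\theta$ there has dimension at least $b_q(u)$, as in \cite{GL}. Summing gives $c(\M)\ge\cL(\M)$.

For the last inequality, fix $x\in G_j$. By (G2), we can choose a minimal $u\in G$ with $u_j=x$ such that $\M_{u-\epsilon e_j}\to\M_u$ is not an isomorphism. The Koszul complex \eqref{eq:koszul} at $u$ has a filtration whose quotients are shifts of the two-term complexes
\[
M^q_{t-\epsilon e_j}\longrightarrow M^q_t,\qquad t=u-\epsilon e_\alpha,\quad j\notin\alpha.
\]
Suppose that $\alpha\ne\varnothing$. If $t\not\ge\min G$, both terms vanish. Otherwise the map is isomorphic to the corresponding map at $\lfloor t\rfloor$, a point of $G$ with $j$-th coordinate $x$ that is smaller than $u$. By the choice of $u$, it is an isomorphism.

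So only $\alpha=\varnothing$ contributes to the homology. Hence $\xi^q_p(u)=0$ for all $p\geq2$ and all $q$, while $\xi_0^q(u)$ and $\xi^q_1(u)$ are the dimensions of the cokernel and kernel of $M^q_{u-\epsilon e_j}\to M^q_u$. It follows that
\[
\sum_q b_q(u)=\sum_q\bigl(\xi_0^q(u)+\xi^q_1(u)\bigr)\ge1.
\]
Different values $x\in G_j$ give different points $u$, so $\cL(\M)\ge|G_j|$.
\end{proof}

The last inequality is the conjecture of \cite[Remark 5.12]{HTT}. Since $\cL(\M)\le m(\M)\le|K|$, it shows that the three bounds are always ordered:
\[
\frac n2\bigl(|K|-m(\M)\bigr)\le\frac n2\bigl(|K|-\cL(\M)\bigr)\le n\bigl(|K|-\cL(\M)\bigr)\le n|K|-\sum_j|G_j|.
\]

\subsection{Realisation over the rationals}

Call a tuple with a grid in $I^n$ \emph{simply connected} if, for some $o\in I^n$, we have $M^0\cong F_o$, $M^1=0$, and $\M_t=0$ for $t\not\ge o$. The last condition follows from the first when $\M$ is realisable.

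\begin{thm}\label{thm:rational}
Let $\Bbbk=\Q$. Every simply connected tuple $\M$ is realisable, and $m(\M)=c(\M)$.
\end{thm}

\begin{proof}
We first recall a functor from rational homotopy theory. Let $U$ be a finite-dimensional chain complex over $\Q$, concentrated in degrees at least $2$. Let $A(U)$ be the cochain algebra of the free differential graded Lie algebra on the desuspension of $U$, and let $Y(U)$ be the spatial realisation of $A(U)$. The algebra $A(U)$ is a Sullivan algebra of finite type, generated in degrees at least $2$ \cite[Section 23]{FHT}. Hence $Y(U)$ is simply connected, and there are natural quasi-isomorphisms of cochain complexes
\[
\Q\oplus U^\vee\longrightarrow A(U)\longrightarrow A_{PL}(Y(U))\longrightarrow C^*(Y(U);\Q),
\]
where we regard $Y(U)$ as a simplicial set \cite[Proposition 22.8, Theorems 17.10 and 10.15]{FHT}. The space $Y(0)$ is a point, and an inclusion $U\subseteq U'$ induces an inclusion $Y(U)\subseteq Y(U')$. We obtain isomorphisms, natural in the pair,
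\begin{equation}\label{eq:Y}
H_*(Y(U'),Y(U);\Q)\cong H_*(U'/U).
\end{equation}

Now choose a twisting $\theta$ that maximises $\rank\bar\theta$. It vanishes on $P^0=F_o$ and has no component into $P^0$. So the minimal summand of $(P,d+\theta)$ is $F_o\oplus C$, where $C$ has $r=c(\M)-1$ basis elements. These have degrees at least $2$ and grades in $I^n$ that are at least $o$. List them as $z_1,\dots,z_r$ in order of degree. Let $U^i_t\subseteq C_{(1,\dots,1)}$ be the subcomplex spanned by those of $z_1,\dots,z_i$ whose grade is at most $t$.

We construct $n$-filtered CW complexes $X^0\subset\dots\subset X^r$, where $X^0$ is a point of grade $o$ and $X^i$ has one further cell with the degree and grade of $z_i$. At the same time we construct a based map $\varphi$ that restricts to a rational homology isomorphism $X^i_t\to Y(U^i_t)$ for all $t\ge o$. All these $X^i_t$ are simply connected, as they have one vertex and no $1$-cells.

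Suppose that $X^{i-1}$ has been built, and let $z_i$ have degree $q$ and grade $u$. By \eqref{eq:Y}, the pair $(Y(U^i_u),Y(U^{i-1}_u))$ has rational homology $\Q$, in degree $q$ only. By the rational relative Hurewicz theorem, some class $\beta$ in its $q$-th relative homotopy group has non-zero image in rational homology. The map $X^{i-1}_u\to Y(U^{i-1}_u)$ is an isomorphism on rational homotopy groups, by the Whitehead--Serre theorem. After replacing $\beta$ by a non-zero multiple, we can therefore represent it by a map of $D^q$ whose restriction to the boundary is $\varphi\alpha$, for a cellular map $\alpha\colon S^{q-1}\to X^{i-1}_u$.

Attach a cell of grade $u$ along $\alpha$, and extend $\varphi$ by $\beta$. For $t\not\ge u$ nothing changes. For $t\ge u$, the naturality of \eqref{eq:Y} shows that
\[
H_*(X^i_t,X^{i-1}_t;\Q)\longrightarrow H_*(Y(U^i_t),Y(U^{i-1}_t);\Q)\cong\Q z_i
\]
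sends the new cell to a non-zero multiple of $z_i$. The five lemma completes the induction.

For $t\ge o$ we obtain $\widetilde H_*(X^r_t;\Q)\cong H_*(C_t)$, naturally in $t$, and $X^r_t$ is empty otherwise. So $X^r$ has persistent homology $\M$ and $c(\M)$ cells. The theorem follows from Proposition~\ref{prop:CW} and Theorem~\ref{thm:chain}.
\end{proof}

On simply connected tuples over $\Q$, Corollary~\ref{cor:two} thus expresses the optimal bound in terms of Betti tables when $n\le2$. No such expression exists for larger $n$.

\begin{ex}\label{ex:three}
Let $n=3$, and write the vertices of $I^3$ as binary words. Put $M^0=F_{000}$ and $M^1=0$. Let $M^2$ be the cokernel of the map $F_{100}\oplus F_{010}\oplus F_{001}\to F_{000}$ with entries $1$. Its minimal resolution is the Koszul complex, with one basis element at each vertex of the cube. For $z\in\{0,1\}$, let $M^3$ be the cokernel of the map $F_{111}\to F_{011}\oplus F_{101}\oplus F_{110}$ with entries $(1,1,z)$. All other modules are zero. The Betti tables do not depend on $z$, and $\rank P=13$.

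A twisting consists of a scalar $s\colon P^2_3\to P^3_1$ and a map $P^2_2\to P^3_0$, which is diagonal because the three grades are incomparable. The equation $(d+\theta)^2=0$ says that the diagonal entries are $s$, $s$ and $zs$, up to fixed signs. Hence $c(\M)=5$ for $z=1$, and $c(\M)=7$ for $z=0$. Over $\Q$ these are also the values of $m(\M)$. Adding constant coordinates gives examples for all $n>3$.
\end{ex}

\section{Sharpness for individual tuples}

In this section we drop semicontinuity. The best constant for a single realisable tuple is
\[
\delta(\M)=\min_{K\,:\,\M\in\mathbb M_n^K}\Bigl(|K|-\frac2n\dim\fib{\M}\Bigr).
\]
Theorem~\ref{thm:main} says that $m$ is the largest lower semicontinuous function below $\delta$. We compute $\delta$ for one parameter, and then show that it is not a function of the Betti tables for several parameters.

\subsection{One parameter}

For a sequence $\beta$ of Betti numbers, let $s(\beta)$ be the least number of simplices of a complex with these Betti numbers over $\Bbbk$. Bj\"orner and Kalai \cite{BK} determined the possible face numbers of such complexes. They also showed that each possible sequence of face numbers is attained by a complex with the same Betti numbers that is homotopy equivalent to a wedge of spheres.

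\begin{thm}\label{thm:one}
Let $n=1$ and let $\M$ be realisable. Let $x$ be the smallest endpoint of its barcode, and let $\beta=(\dim M^q_x)_{q\ge0}$. Let $e$ be the number of finite endpoints greater than $x$, counted with multiplicity. Then $\delta(\M)=s(\beta)+e$.
\end{thm}

\begin{proof}
Let $f\in\fib{\M}$. The sublevel complexes below $x$ are empty, so $f^{-1}(x)$ is a complex with Betti numbers $\beta$. It is a critical block with at least $s(\beta)$ simplices. For an endpoint $y>x$, the long exact sequence of a pair shows that the total homology of $f^{-1}(y)$ has dimension equal to the multiplicity of $y$. So these level sets are critical and contain at least $e$ simplices in total. Each acyclic level set has at least two simplices. Theorem~\ref{thm:formula} now gives $2\dim\fib{\M}\le|K|-s(\beta)-e$.

For the converse, start with a complex $K_0$ that has $s(\beta)$ simplices and Betti numbers $\beta$, and is homotopy equivalent to a wedge of spheres, where $0$-spheres are allowed. Give all its simplices the value $x$. Since $\M$ is realisable, some infinite bar of degree $0$ starts at $x$. Assign it to the base point, and assign the other bars starting at $x$ to the spheres of the wedge.

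Now go through the remaining endpoints $y$ in increasing order. For each birth, wedge on a new sphere. For each death, attach a disc along the sphere of that bar. Fix $\epsilon>0$ smaller than all gaps between distinct endpoints. Each attaching map lands in the sublevel complex at $y-\epsilon$, so we can perform each step by Lemma~\ref{lem:attach}. Give the new pairs the value $y-\epsilon$ and the new critical simplex the value $y$. This defines a filter, because that simplex is maximal. We obtain a complex $K$ and a filter on it that realises $\M$.

Take the block partition formed by $K_0$ and the new blocks, marked by this filter. The critical blocks are marked by endpoints, so a pair $B$ with value $y-\epsilon$ has $\lambda^-(B)<y\le\lambda^+(B)$. By Lemma~\ref{lem:polytope}, the dimension of the fiber is at least the number of pairs, which is $\frac12(|K|-s(\beta)-e)$.
\end{proof}

For example, the constant filter on $\partial\Delta^{q+1}$, with $q\geq1$, has $m=2$ and $\delta=2^{q+2}-2$. So semicontinuity cannot be omitted from Theorem~\ref{thm:main}.

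\subsection{Several parameters}

\begin{thm}\label{thm:nosharp}
Let $n\ge2$ and $\Bbbk=\Q$. There are realisable tuples $\M_1,\M_2,\dots$ with the same Betti tables such that $m(\M_\ell)=11$ and $\delta(\M_\ell)\to\infty$. Hence no upper bound that depends only on $|K|$ and the Betti tables is attained, for each realisable tuple, by some complex.
\end{thm}

\begin{proof}
Write $(i,j)$ for the grade $(i/5,j/5,0,\dots,0)$, and put $(z_1,\dots,z_5)=(1,2,3,4,4+\ell)$. Consider the free complex with the following basis and differential:
\[
\begin{array}{lll}
a \text{ at }(1,1),\quad b\text{ at }(0,0), & \partial a=\partial b=0,&\\[2pt]
r_i\text{ at }(i,6-i), & \partial r_i=a+z_ib, & 1\le i\le5,\\[2pt]
s_i\text{ at }(i+2,6-i), & \partial s_i=(z_{i+2}-z_{i+1})r_i+(z_i-z_{i+2})r_{i+1}+(z_{i+1}-z_i)r_{i+2}, & 1\le i\le3.
\end{array}
\]
At any grade, the $r_i$ that are present have consecutive indices, and $s_i$ is present exactly when $r_i$, $r_{i+1}$ and $r_{i+2}$ are. Any two of the $\partial r_i$ are linearly independent. So this complex is a minimal free resolution of a module, which we take as $M_\ell^2$. Put $M^0_\ell=F_{(0,0)}$, and let all other modules be zero. The Betti tables do not depend on $\ell$, and the only twisting is zero. By Theorem~\ref{thm:rational}, $\M_\ell$ is realisable and $m(\M_\ell)=c(\M_\ell)=11$.

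We next recover $\ell$ from six lines in the plane of the first two parameters. Let $C$ be a two-parameter free complex. The basis elements whose grades lie on a horizontal or vertical line span a complex of vector spaces, filtered by position along the line. Suppose that $H(\bar C(w))\ne0$ at exactly two points $u<v$ of the line. Then the connecting homomorphism of this filtration gives a map $H(\bar C(v))\to H(\bar C(u))$. A homotopy equivalence of free complexes induces a filtered homotopy equivalence on each line, so it respects these maps.

In the complex $P$ of $\M_\ell$, the points
\[
(1,1),\quad(1,5),\quad(3,5),\quad(3,3),\quad(5,3),\quad(5,1)
\]
carry the basis elements $a,r_1,s_1,r_3,s_3,r_5$. They are the corners of a closed polygon with horizontal and vertical sides, and the line through each side contains no other basis element. The six connecting maps are
\[
r_1\mapsto a,\qquad s_1\mapsto r_1,\qquad s_1\mapsto r_3,\qquad s_3\mapsto\ell r_3,\qquad s_3\mapsto r_5,\qquad r_5\mapsto a.
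\]
They are isomorphisms of one-dimensional spaces, and going once around the polygon gives the scalar $\ell^{\pm1}$.

Now suppose that $\delta(\M_\ell)\le D$. Choose $K$ attaining $\delta(\M_\ell)$, and $f$ attaining the maximum in \eqref{eq:odim}. By Lemma~\ref{lem:levels}, every value of $f_j$ outside $G_j$ is taken at least twice. Hence $2\dim\fib{\M_\ell}\le\sum_j\bigl(|K|-|f_j^{-1}(G_j)|\bigr)$, and so
\[
\sum_j|f_j^{-1}(G_j)|\le nD.
\]
In particular, $(f_1,f_2)$ sends at most $nD$ simplices to the six lines. By Proposition~\ref{prop:twist}, the chain complex of the two-parameter filter $(f_1,f_2)$ is homotopy equivalent to $P$. So $\ell$ is determined by these simplices, their incidence numbers, which lie in $\{0,\pm1\}$, and the order of their grades along the six lines relative to each other and to the corners. For fixed $D$ there are finitely many such configurations. Thus $\delta(\M_\ell)\le D$ for only finitely many $\ell$.

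Finally, let $K_1$ be a complex realising $\M_1$. Attaching pendant edges as new pairs at a vertex of grade $(0,0)$ increases the number of simplices by $2$ and the dimension of the fiber by at least $n$ each time. This can be seen from Lemma~\ref{lem:polytope}, provided that the vertex lies in a block with $\lambda^-<1$ in every coordinate. We ensure this by starting from a gradient whose marking gives a critical vertex the grade $(0,0)$, and attaching the edges there. So there is a constant $D_1$ such that, for every large $N$ with the parity of $|K_1|$, some complex with $N$ simplices has a fiber over $\M_1$ of dimension at least $\frac n2(N-D_1)$. Every complex realising some $\M_\ell$ has this parity, since the Euler characteristic is the same for all $\ell$, and it has at least $\delta(\M_\ell)$ simplices. A bound depending only on $|K|$ and the Betti tables is therefore at least $\frac n2(|K|-D_1)$ on all complexes realising $\M_\ell$, once $\ell$ is large. It is not attained when $\delta(\M_\ell)>D_1$.
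\end{proof}

\section{A detailed example: fans over a path}

We end with a family in which Theorem~\ref{thm:main} gives the exact dimension and \eqref{eq:old} is far from it. The field is arbitrary.

\begin{ex}
Let $n=2$ and $r\ge1$, and write $(i,j)$ for the grade $\bigl(\frac{i+1}{r+1},\frac{j+1}{r+1}\bigr)$. Start with a path on the vertices $p_0,\dots,p_r$, all of whose simplices have the value $o=(-1,-1)$. For $h=1,\dots,r$, attach a cone with apex $v_h$ over the subpath from $p_0$ to $p_h$, and put
\[
f(v_h)=(0,0),\qquad f(v_hp_i)=(i,h-i),\qquad f(v_hp_ip_{i+1})=(i+1,h-i).
\]
The resulting complex $K$ has $r^2+5r+1$ simplices. Let $\M=MPH_K(f)$.

At any grade, the part of the $h$-th cone that is present is empty, or the apex alone, or a cone over a subpath. So $M^q=0$ for $q\ge1$, and the chain complex of $K(f)$ is a free resolution of $M^0$. Every level set other than the path has zero differential. The non-zero Betti numbers are therefore
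\[
\xi^0_0(o)=1,\qquad\xi^0_0(0,0)=r,
\]
together with $\xi_1^0(i,j)=1$ for $i,j\ge0$ and $1\le i+j\le r$, and $\xi_2^0(i,j)=1$ for $i,j\ge1$ and $i+j\le r+1$. Corollary~\ref{cor:two} gives $c(\M)=r^2+3r+1$. In $\cL(\M)$, only the generators and the $2r$ relations with $i=0$ or $j=0$ are counted, so $\cL(\M)=3r+1$. The first bound in \eqref{eq:old} and Theorems~\ref{thm:main} and~\ref{thm:chain} give, respectively,
\[
\dim\fib{\M}\le r^2+2r\qquad\text{and}\qquad\dim\fib{\M}\le2r.
\]

The second of these is an equality. Let $V$ be the gradient with the $r$ pairs $\{p_i,p_{i-1}p_i\}$, marked by $f$. Each pair $B$ has $\lambda^-(B)=o$ and $\lambda^+(B)\ge(0,0)$. So $d(V,\lambda)=2r$, and by Lemma~\ref{lem:polytope} the fiber has dimension exactly $2r$.
\end{ex}

\end{document}
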